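\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{A short proof of a bound for zero-sum cycles in $\mathbb{Z}_p^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n(\Z_p^d)$ be the least $n$ such that every complete digraph on $n$ vertices with arc-labels from $\Z_p^d$ has a directed cycle whose labels add up to zero. Christoph, Knierim, Martinsson and Steiner proved that $n(\Z_p^d)\le 5d\cdot f(p,d)$, where $f(p,d)$ is the least number of linear bases of $\Z_p^d$ whose union is always an additive basis. Their proof rests on an extension of Haxell's hypergraph matching theorem to matroids. We prove the same bound by a short induction that uses only elementary linear algebra. The matching theorem becomes unnecessary once spare vertices are placed between the adjustable parts of the cycle.
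\end{abstract}

\maketitle

\section{Introduction}

Zero-sum Ramsey theory asks how large a structure labelled by a finite Abelian group can be before it must contain a substructure of a prescribed kind whose labels add up to zero. The classical example is the theorem of Erd\H{o}s, Ginzburg and Ziv~\cite{EGZ}: among any $2q-1$ integers there are $q$ whose sum is divisible by $q$.

In this note the substructures are directed cycles. Let $\Gamma$ be a finite Abelian group and let $D$ be a \emph{complete digraph}, so that every ordered pair $(x,y)$ of distinct vertices is an arc. Suppose that each arc has a label $w(x,y)\in\Gamma$. For a directed cycle $C$, possibly of length two, write $w(C)$ for the sum of the labels of its arcs, and call $C$ a \emph{zero-sum cycle} if $w(C)=0$. Let $n(\Gamma)$ be the least order of $D$ for which every labelling has a zero-sum cycle.

This parameter goes back to Alon and Krivelevich~\cite{AK}, who showed that $n(\Z_q)=O(q\log q)$. M\'esz\'aros and Steiner~\cite{MS} obtained $n(\Gamma)\le 8|\Gamma|$, which Berendsohn, Boyadzhiyska and Kozma~\cite{BBK} and Akrami et al.~\cite{AACGMM} lowered to $2|\Gamma|-1$ for non-trivial $\Gamma$. Campbell, Gollin, Hendrey and Steiner~\cite{CGHS} proved $n(\Gamma)\le|\Gamma|+1$ for groups of odd order and announced it for all groups. Recently, Sivashankar~\cite{S} showed that degree linear in $|\Gamma|$ forces a zero-sum cycle in every regular digraph. For $\Gamma=\Z_p^d$ with $p$ prime and $d$ large, far fewer than $|\Gamma|$ vertices are needed: Letzter and Morrison~\cite{LM} proved that $n(\Z_p^d)=O(pd(\log d)^2)$ and $n(\Z_2^d)=O(d\log d)$. Christoph, Knierim, Martinsson and Steiner~\cite{CKMS} then saved a factor of $\log d$ in both bounds.

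\medskip

\paragraph*{\textbf{Our results.}}
We give a simpler proof of the main theorem of~\cite{CKMS}. A multiset $B$ of vectors in $\Z_p^d$ is an \emph{additive basis} if every vector is the sum of a possibly empty sub-multiset of $B$. Let $f(p,d)$ be the least positive integer $m$ such that the multiset union of any $m$ linear bases of $\Z_p^d$ is an additive basis.

\begin{theorem}[\cite{CKMS}]\label{thm:main}
If $p$ is a prime and $d\ge 1$, then $n(\Z_p^d)\le 5d\cdot f(p,d)$.
\end{theorem}

Clearly $f(2,d)=1$, and Alon, Linial and Meshulam~\cite{ALM} proved that $f(p,d)=O(p\log d)$ for $d\ge2$. As in~\cite{CKMS}, this yields explicit bounds.

\begin{corollary}
We have $n(\Z_2^d)\le 5d$ for all $d\ge1$, and $n(\Z_p^d)=O(pd\log d)$ for all primes $p$ and all $d\ge 2$.
\end{corollary}

Following earlier work~\cite{AK,MS,LM,CKMS}, we adjust the sum of a cycle by replacing some of its arcs $xz$ with detours $xyz$. Each triple $(x,y,z)$ changes the sum by a certain vector, and one looks for a matching of triples whose vectors span enough to cancel the sum of a cycle through them. The difficulty is that a triple which would enlarge the span may meet several triples already chosen. In~\cite[Lemmas 3.1 and 3.2]{CKMS} this is overcome by extending Haxell's theorem~\cite{H} to matroids. That argument needs a notion of maximality ranging over all independent matchings with a given span, an exchange argument for a matching that minimizes the number of intersections, and an induction that tracks an exceptional set of vertices.

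Our new observation is that this difficulty can be avoided. If the cycle visits a spare vertex between any two consecutive triples of the matching, then its sum decomposes into vectors of triples that each meet \emph{at most one} member of the matching. Consequently, unless there is a zero-sum cycle, some triple that meets at most one member has its vector outside the span (Lemma~\ref{lem:one}). A single intersection is easy to handle: set both triples aside, apply induction to what is left, and put one of the two back (Lemma~\ref{lem:grow}).

From~\cite{CKMS} we keep the function $\gamma$ defined below, the use of $f(p,d)$ copies of the group, and the telescoping identity~\eqref{eq:sum}. Deleting intersecting triples before applying induction is also a step of their argument. We do not recover their general theorem on matroid-labelled hypergraphs, since Lemma~\ref{lem:one} is specific to cycles.

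\section{Notation}

Fix a prime $p$ and an integer $d\ge1$, and put $\Gamma=\Z_p^d$ and $m=f(p,d)$. Spans and dimensions are taken over the field $\Z_p$. The defining property of $m$ passes to subspaces:
\begin{itemize}
\item[($*$)] \emph{If each of the multisets $B_1,\dots,B_m$ spans the same subspace $W$ of $\Gamma$, then every element of $W$ is the sum of a sub-multiset of their multiset union.}
\end{itemize}
Indeed, fix a complement $W'$ of $W$, choose a basis of $W$ in each $B_c$, and extend it by a basis of $W'$. Write the given element as the sum of a sub-multiset of the union of these $m$ bases of $\Gamma$, and project onto $W$ along $W'$.

Let $D$ be a complete digraph with arc-labels $w(x,y)\in\Gamma$. For distinct vertices $x,y,z$, let
\[
\gamma(x,y,z)=w(x,y)+w(y,z)-w(x,z).
\]
This is the change in the sum of a cycle when a new vertex $y$ is inserted into its arc $(x,z)$.

\begin{definition}[triples and matchings]
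A \emph{triple} $T$ consists of a sequence $(x,y,z)$ of distinct vertices and a \emph{colour} $c\in\{1,\dots,m\}$. Its \emph{vector} $v(T)\in\Gamma^m$ has $\gamma(x,y,z)$ in position $c$ and $0$ in all other positions. A \emph{matching} in a vertex set $X$ is a possibly empty set $M$ of pairwise vertex-disjoint triples with all their vertices in $X$. We write $\spn{M}$ for the span of $\{v(T):T\in M\}$.
\end{definition}

Thus $\spn{M}=W_1\times\dots\times W_m$, where $W_c\subseteq\Gamma$ is spanned by the $\gamma$-values of the members of $M$ of colour $c$. We abbreviate $M\cup\{T\}$ and $M\setminus\{T\}$ to $M+T$ and $M-T$.

\section{Proof of the main result}

Throughout this section we assume that $D$ has no zero-sum cycle. We first find a triple that leaves the span of a given matching and is almost disjoint from it.

\begin{lemma}\label{lem:one}
Let $M$ be a matching of size $k$ in a set $X$ with $|X|\ge\max\{3,4k+1\}$. Then there is a triple $T$ in $X$ that meets at most one member of $M$ and satisfies $v(T)\notin\spn{M}$.
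\end{lemma}

\begin{proof}
Suppose not. Write $\spn{M}=W_1\times\dots\times W_m$ and put $W=W_1\cap\dots\cap W_m$. Since a triple may be given any colour, $\gamma(x,y,z)\in W$ whenever $x,y,z\in X$ are distinct and $\{x,y,z\}$ meets at most one member of $M$. This applies to the members of $M$ themselves, so $W_1=\dots=W_m=W$.

List the members of $M$ as $(x_i,y_i,z_i)$ for $1\le i\le k$. Choose distinct vertices $u,s_1,\dots,s_k\in X$ not covered by $M$, and consider the directed cycle
\[
C=s_1x_1z_1\;s_2x_2z_2\;\cdots\;s_kx_kz_k\;s_1.
\]
(If $k=0$, let $C$ be any cycle of length two in $X\setminus\{u\}$.) For every arc $(a,b)$ of $C$, the set $\{u,a,b\}$ meets at most one member of $M$. Hence, by telescoping,
\begin{equation}\label{eq:sum}
w(C)=\sum_{(a,b)\in C}\bigl(w(u,a)+w(a,b)-w(u,b)\bigr)=\sum_{(a,b)\in C}\gamma(u,a,b)\in W.
\end{equation}
By ($*$), applied to the $\gamma$-values of the $m$ colour classes of $M$, there is a set $I\subseteq\{1,\dots,k\}$ with $\sum_{i\in I}\gamma(x_i,y_i,z_i)=-w(C)$. Inserting $y_i$ between $x_i$ and $z_i$ for each $i\in I$ turns $C$ into a zero-sum cycle, a contradiction.
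\end{proof}

Next we use this triple to enlarge the span.

\begin{lemma}\label{lem:grow}
Let $M$ be a matching of size $k$ in a set $X$ with $|X|\ge 5k+3$. Then there is a matching $M'$ of size $k+1$ in $X$ with $\spn{M'}\supsetneq\spn{M}$.
\end{lemma}

\begin{proof}
We use induction on $k$. Let $T$ be given by Lemma~\ref{lem:one}. If $T$ meets no member of $M$, as is the case when $k=0$, take $M'=M+T$.

Otherwise $T$ meets exactly one member $S$ of $M$. Together, $S$ and $T$ have at most five vertices. Deleting these from $X$ leaves a set $X'$ of at least $5(k-1)+3$ vertices, and $M-S$ is a matching in $X'$. By induction, there is a matching $N$ of size $k$ in $X'$ with $\spn{N}\supsetneq\spn{M-S}$. Both $N+S$ and $N+T$ are matchings of size $k+1$ in $X$.

If $\spn{N}\not\subseteq\spn{M}$, take $M'=N+S$, whose span contains both $\spn{M}$ and $\spn{N}$. In the remaining case, $\spn{M-S}\subsetneq\spn{N}\subseteq\spn{M}$. Since $\dim\spn{M}\le\dim\spn{M-S}+1$, this forces $\spn{N}=\spn{M}$. As $v(T)\notin\spn{M}$, we can take $M'=N+T$.
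\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $D$ has $5dm$ vertices and no zero-sum cycle. Starting from the empty matching, apply Lemma~\ref{lem:grow} with $X=V(D)$ for $k=0,1,\dots,dm-1$. The dimension of the span grows at each step, so we obtain a matching $M$ of size $dm$ with $\spn{M}=\Gamma^m$. Since $5dm\ge\max\{3,4dm+1\}$, Lemma~\ref{lem:one} now gives a vector of $\Gamma^m$ outside $\spn{M}$, which is impossible.
\end{proof}

\end{document}
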